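\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GS}{\mathit{GS}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Adv}{\mathsf{Advance}}

\begin{document}
\title{Solving Separated GR($k$) Games via Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a \emph{Separated GR($k$)} game, the environment and the system walk on two independent graphs. Amram et al.\ introduced these games in order to synthesize adapters. They proved that, for a winning condition $\varphi$ and $N$ states, realizability takes $O(|\varphi|+N)$ symbolic operations and synthesis takes $O(|\varphi|N)$. We give a short, self-contained proof of this theorem by showing that the winning region is a greatest simulation between the transitive closures of the two graphs. One inclusion follows by examining a single play, and the other from a greedy strategy. The proof uses neither weak B\"uchi games nor determinacy. As a by-product, the bound for realizability improves to $O(|\varphi|+\sqrt N)$.
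\end{abstract}

\section{Introduction}

An adapter drives an existing component so that it imitates a target component. Amram, Bansal, Fried, Tabajara, Vardi and Weiss~\cite{ABFTVW} cast the construction of adapters as a game. The environment moves in the transition system of the target, the system moves in that of the existing component, and a GR($k$) formula $\varphi$ compares the two runs. The assumptions of $\varphi$ mention only inputs, and its guarantees mention only outputs. Their main theorem~\cite[Theorem~4]{ABFTVW} states that on $N$ states, $O(|\varphi|+N)$ symbolic operations suffice to decide such a game and $O(|\varphi|N)$ suffice to construct a winning strategy.

Their proof labels the strongly connected components (SCCs) of the product graph to obtain a weak B\"uchi game. This game is solved one layer of SCCs at a time, through reachability and safety subgames whose cost is amortized over the layers. The resulting strategy is interleaved with a second one that tours a component, and a \emph{delay property}, proved by shifting strategies in time, justifies the interleaving. The converse uses determinacy, with a dual delay property and a dual touring strategy for the environment.

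We replace these steps by one greatest fixed point. Call a pair $(u,v)$ of an input and an output \emph{accepting} if $u$ lies on no cycle, or if $\varphi$ holds when the players tour the components of $u$ and $v$. We prove that the winning region is the largest set $W$ with the following property:
\begin{quote}
if $(x,y)\in W$, then every nonempty path from $x$ to an input $u$ can be answered by a nonempty path from $y$ to an output $v$ such that $(u,v)$ is accepting and belongs to $W$.
\end{quote}
The two paths need not have the same length. Tolerance to delay is therefore part of the definition of $W$, and one greedy rule wins from all of $W$. The operation count is also direct, since each iteration takes $O(1)$ operations and each but the last removes a state.

Sections~\ref{sec:prelim} and~\ref{sec:games} fix the definitions. Section~\ref{sec:overview} defines $W$ and shows that it contains every winning state. Section~\ref{sec:alg} gives the strategy, proves the theorem, and then sharpens the bound for realizability. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and conclude.

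\section{Preliminaries}\label{sec:prelim}

\subsubsection{General Definitions.}
In a finite directed graph, we write $p\to q$ for an edge, $p\to^* q$ if there is a path from $p$ to $q$, and $p\to^+q$ if there is one with at least one edge. A vertex $p$ is \emph{cyclic} if $p\to^+p$. We put
\[
C(p)=\{q\mid p\to^+q\to^+p\}.
\]
This is the SCC of $p$ if $p$ is cyclic, and is empty otherwise. An infinite path that visits $p$ infinitely often stays in $C(p)$ from its first visit to $p$ onward.

\subsubsection{Symbolic Operations.}
As in~\cite{ABFTVW}, sets of states and relations between states are represented by Binary Decision Diagrams (BDDs), and the cost of an algorithm is its number of \emph{symbolic operations}. A Boolean connective, a quantification or renaming of a block of variables, and a comparison of two BDDs each cost $O(1)$. We use a constant number of copies of the state variables.

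\section{Separated GR($k$) Games}\label{sec:games}

We recall the model of~\cite{ABFTVW}. Let $\I$ and $\O$ be disjoint finite sets of Boolean variables. An \emph{input} is an element of $2^\I$, an \emph{output} is an element of $2^\O$, and a \emph{state} is a pair $(x,y)$ of an input and an output. There are $N=|2^{\I\cup\O}|$ states.

\begin{definition}
A \emph{Separated GR($k$) game} $(\GS,\varphi)$ has two parts.
\begin{itemize}
\item The game structure $\GS=(\I,\O,\theta_\I,\theta_\O,\rho_\I,\rho_\O)$ gives, as BDDs, a set $\theta_\I$ of initial inputs, a set $\theta_\O$ of initial outputs, and edge relations $\rho_\I$ on the inputs and $\rho_\O$ on the outputs. In both graphs every vertex has a successor.
\item The winning condition is
\[
\varphi=\bigwedge_{l=1}^k\Big(\bigwedge_{i=1}^{n_l}\GF(a_{l,i})\Rightarrow\bigwedge_{j=1}^{m_l}\GF(g_{l,j})\Big),
\]
where the \emph{assumptions} $a_{l,i}$ are Boolean formulas over $\I$, the \emph{guarantees} $g_{l,j}$ are Boolean formulas over $\O$, and $\GF$ means ``infinitely often''.
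\end{itemize}
\end{definition}

In state $(x,y)$ the environment picks an edge $x\to x'$, then the system picks an edge $y\to y'$, and the play goes on from $(x',y')$. A \emph{strategy} chooses $y'$ given the history and $x'$. It \emph{wins from} a state if all plays from that state that are consistent with it satisfy $\varphi$. The \emph{winning region} $\Win$ consists of the states from which some strategy wins. A strategy is \emph{winning} if for each $x\in\theta_\I$ it wins from $(x,y)$ for some $y\in\theta_\O$. \emph{Realizability} asks whether there is a winning strategy, and \emph{synthesis} asks for one.

For a set $A$ of inputs and a set $B$ of outputs, let $\varphi[A,B]$ be the truth value of $\varphi$ when each $\GF(a_{l,i})$ is read as ``$a_{l,i}$ holds somewhere in $A$'' and each $\GF(g_{l,j})$ as ``$g_{l,j}$ holds somewhere in $B$''. A play satisfies $\varphi$ exactly when $\varphi[A,B]$ holds for the sets $A$ and $B$ of inputs and outputs that it visits infinitely often. In particular, finite prefixes do not matter. Moreover, $\varphi$ is \emph{monotone}: it stays true when fewer assumptions or more guarantees are met.

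\section{Overview of the Solution}\label{sec:overview}

\subsection{The Fixed Point}

Define the set of \emph{accepting} states, and an operator on sets $Z$ of states, by
\begin{align*}
\Acc&=\{(u,v)\mid u\text{ is not cyclic, or }\varphi[C(u),C(v)]\},\\
\Phi(Z)&=\{(x,y)\mid \forall u\,\big(x\to^+u\ \Rightarrow\ \exists v\,(y\to^+v\ \wedge\ (u,v)\in Z\cap\Acc)\big)\}.
\end{align*}
Let $Z_0$ be the set of all states and $Z_{r+1}=\Phi(Z_r)$. Since $\Phi$ preserves inclusion, this sequence decreases, and within $N$ steps it reaches a set $W$ with $W=\Phi(W)$. By induction on $r$, a set $Z$ with $Z\subseteq\Phi(Z)$ lies in every $Z_r$, and hence in $W$.

In the definition of $\Phi$, moving $x$ forward can only remove choices of $u$, and moving $y$ backward can only add choices of $v$. Since $W=\Phi(W)$, we get
\begin{equation}\label{eq:closed}
(x,y)\in W,\quad x\to^*\hat x,\quad \hat y\to^*y
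\qquad\Longrightarrow\qquad (\hat x,\hat y)\in W.
\end{equation}

\begin{example}
The hardware example of~\cite{ABFTVW} has modes $0,1,2$ on both sides. The input edges are $0\to1$, $0\to2$, $1\to1$, $2\to2$, and the output edges are $0\to1$, $1\to0$, $0\to2$, $2\to2$. Every mode that recurs as an input must recur as an output. The non-accepting states are $(1,2)$, $(2,0)$ and $(2,1)$. The first iteration removes $(0,2)$ and $(1,2)$, where the choice $u=1$ has no answer, and the second removes nothing.
\end{example}

\subsection{Winning States Belong to the Fixed Point}

\begin{lemma}\label{lem:complete}
$\Win\subseteq W$.
\end{lemma}

\begin{proof}
It suffices to show that $\Win\subseteq\Phi(\Win)$. Let the system follow a strategy that wins from $(x,y)$, and let $x\to^+u$. Have the environment walk along a nonempty path from $x$ to $u$, which it can do whatever the outputs are.

If $u$ is not cyclic, let $(u,v)$ be the state reached. It is accepting by definition.

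If $u$ is cyclic, have the environment go on to repeat forever a closed walk through all of $C(u)$. Some state $(u,v)$ then occurs infinitely often. The inputs visited infinitely often are exactly those of $C(u)$, and the outputs visited infinitely often lie in $C(v)$. The play satisfies $\varphi$, so $\varphi[C(u),C(v)]$ holds by monotonicity, and $(u,v)$ is accepting.

In both cases $y\to^+v$. Also $(u,v)\in\Win$: finite prefixes do not matter, so the continuation of the strategy wins from $(u,v)$. Thus $(x,y)\in\Phi(\Win)$. \qed
\end{proof}

\section{Algorithms for Separated GR($k$) Games}\label{sec:alg}

\subsection{A Strategy that Wins from the Fixed Point}

List all guarantees of $\varphi$ as $g_0,\dots,g_{m-1}$, using the single entry $\mathit{true}$ if there are none. Let $d_j(x,y)\in\{0,1,\dots\}\cup\{\infty\}$ be the distance in the output graph from $y$ to the set
\[
\{w\mid w\models g_j\text{ and }(x,w)\in W\}.
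\]
By~\eqref{eq:closed}, if $d_j(x,y)$ is finite then $(x,y)\in W$.

\paragraph{Constructing $f$.}
The strategy $f$ keeps a counter $j\in\{0,\dots,m-1\}$, initially $0$. In a state $(x,y)\in W$, on the new input $x'$, it applies the following rule.
\begin{quote}
Among the successors $y'$ of $y$ with $(x',y')\in W$, choose one that minimizes $d_j(x',y')$. If this minimum is $0$ or $\infty$, advance $j$ to $(j+1)\bmod m$.
\end{quote}
Ties may be broken in any way, and outside $W$ any legal move will do.

\begin{lemma}\label{lem:sound}
The strategy $f$ is well defined and wins from every state of $W$.
\end{lemma}

\begin{proof}
Let $(x,y)\in W=\Phi(W)$ and $x\to x'$. Then there is a path $y\to y'\to^*v$ with $(x',v)\in W$, and~\eqref{eq:closed} gives $(x',y')\in W$. So the rule can always be applied, and plays from $W$ stay in $W$.

Fix such a play, and now let $(x,y)$ be a state that occurs in it infinitely often. Then $x\to^+x$, so taking $u=x$ in the definition of $\Phi$ gives an output $v$ with
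\[
y\to^+v,\qquad (x,v)\in W,\qquad \varphi[C(x),C(v)].
\]
Discard a finite prefix so that all inputs of the play lie in $C(x)$. By monotonicity, it remains to show that every guarantee that holds somewhere in $C(v)$ holds infinitely often in the play.

By~\eqref{eq:closed}, the set $\{w\mid(\hat x,w)\in W\}$ is the same for all $\hat x\in C(x)$. Hence the rule always uses the same distance functions $d_j(x,\cdot)$. If the counter is not advanced in some round, the chosen output is at a finite distance $r>0$. This output has a successor at distance $r-1$, which the rule may choose because its distance is finite. So the minimum decreases in every round until the counter is advanced. Consequently, the counter is advanced from each value $j$ infinitely often.

Suppose that $g_j$ holds at some $w\in C(v)$. Then $(x,w)\in W$ by~\eqref{eq:closed}. Every output of the play has a path to $y$, and hence to $w$, so its distance $d_j(x,\cdot)$ is finite. Therefore, whenever the counter is advanced from $j$, the chosen output is at distance $0$ and satisfies $g_j$. \qed
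\end{proof}

\subsection{Realizability and Synthesis}

We can now prove the main theorem of~\cite{ABFTVW}.

\begin{theorem}\label{thm:main}
For a Separated GR($k$) game $(\GS,\varphi)$ with $N=|2^{\I\cup\O}|$ states, realizability can be decided in $O(|\varphi|+N)$ symbolic operations, and synthesis can be carried out in $O(|\varphi|N)$ symbolic operations.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\Win=W$ and $f$ wins from all of $W$. So the game is realizable exactly when
\[
\forall x\,\big(\theta_\I(x)\Rightarrow\exists y\,(\theta_\O(y)\wedge W(x,y))\big),
\]
and in that case $f$ is winning. This test costs $O(1)$. It remains to compute $W$ and $f$.

\paragraph{Computing $W$.}
In a graph with edge relation $\rho$, we obtain $\to^+$ by starting from $R=\rho$ and repeating $R(p,q):=R(p,q)\vee\exists s\,(R(p,s)\wedge\rho(s,q))$ at most $N$ times. The relation $q\in C(p)$ is then $R(p,q)\wedge R(q,p)$, and $p$ is cyclic when $R(p,p)$ holds. A BDD for $\varphi[C(u),C(v)]$ results from replacing each $\GF(a_{l,i})$ by $\exists x\,(x\in C(u)\wedge a_{l,i}(x))$ and each $\GF(g_{l,j})$ by $\exists y\,(y\in C(v)\wedge g_{l,j}(y))$. This gives $\Acc$ in $O(|\varphi|)$ further operations. Each of the $O(N)$ applications of $\Phi$ now costs $O(1)$, for a total of $O(|\varphi|+N)$.

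\paragraph{Computing $f$.}
Fix $j$. Put $D_0(x,y)=W(x,y)\wedge g_j(y)$, and for $0\le r<N$ put
\[
E_r(x,y)=\exists y'\,(\rho_\O(y,y')\wedge D_r(x,y')),\qquad D_{r+1}=D_r\vee E_r.
\]
Thus $D_r$ says that $d_j(x,y)\le r$, and $E_r$ says that some successor $y'$ of $y$ has $d_j(x,y')\le r$. Finite distances are smaller than $N$ and occur only in $W$. The moves that the rule allows, and its condition for advancing the counter, are therefore
\begin{align*}
\Move_j(y,x',y')&=\rho_\O(y,y')\wedge W(x',y')\wedge\bigwedge_{r<N}\big(E_r(x',y)\Rightarrow D_r(x',y')\big),\\
\Adv_j(x',y')&=D_0(x',y')\vee\neg D_N(x',y').
\end{align*}
To break ties, take the $|\O|\le N$ bits $b$ of $y'$ in turn, and conjoin the current $\Move_j$ with $(\exists y'\,(\Move_j\wedge\neg b))\Rightarrow\neg b$. This leaves the lexicographically least allowed move. The cost is $O(N)$ for each of the $m\le|\varphi|$ values of $j$, so synthesis takes $O(|\varphi|N)$ operations in all. \qed
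\end{proof}

\subsection{A Sharper Bound for Realizability}

The proof of Theorem~\ref{thm:main} is complete. It used only the trivial bound on the number of iterations of $\Phi$, and a closer look gives more.

\begin{proposition}
Realizability of a Separated GR($k$) game can be decided in $O(|\varphi|+\sqrt N)$ symbolic operations.
\end{proposition}

\begin{proof}
Compute $\to^+$ in $O(\log N)$ rounds of squaring, $R:=R\vee(R\circ R)$. Add to $\varphi$ the conjunct $\GF(\mathit{true})\Rightarrow\GF(\mathit{true})$. This leaves the game unchanged, and ensures that an accepting state with a cyclic input has a cyclic output. Note that every $Z_r$ has the closure property~\eqref{eq:closed}, for the same reason as $W$. Say that the states of $Z_r\setminus Z_{r+1}$ have \emph{rank} $r$.

Let $(x,y)$ have rank $r\ge1$. Since $(x,y)\notin\Phi(Z_r)$, some $u$ with $x\to^+u$ has no answer in $Z_r\cap\Acc$. Since $(x,y)\in\Phi(Z_{r-1})$, it has one in $Z_{r-1}\cap\Acc$. This gives an accepting state $(u,v)$ of rank $r-1$ with $y\to^+v$.

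There is no path from $v$ back to $y$, as closure would then put $(u,v)$ in $Z_r$. If $(x,y)$ is accepting, there is also no path from $u$ back to $x$. Otherwise $x$ would be cyclic with $C(u)=C(x)$, so that $y\to^+y$ and $(u,y)\in Z_r\cap\Acc$, contrary to the choice of $u$.

Repeating this step yields accepting states of ranks $r-1,\dots,0$, whose inputs are pairwise distinct and whose outputs are pairwise distinct. Hence $r\le\min(|2^\I|,|2^\O|)\le\sqrt N$, and the iteration stops after $O(\sqrt N)$ rounds. \qed
\end{proof}

\section{Related Work}\label{sec:related}

The model and Theorem~\ref{thm:main} are due to Amram et al.~\cite{ABFTVW}, whose proof is the only earlier one that we know. Three of their ideas remain here. The set $\Acc$ adapts their test for accepting SCCs. Property~\eqref{eq:closed} has the form of their delay property, which they prove for a winning region and which we read off the definition of $\Phi$. A counter that cycles through the guarantees and skips unavailable ones appears in their touring strategy, and cyclic counters are standard in GR(1) synthesis~\cite{BJPPS}. What we add is the characterization of the winning region by $\Phi$, and the observation that pursuing guarantees anywhere in $W$ makes a separate strategy for reaching accepting components unnecessary.

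De Giacomo et al.~\cite{DHHP} recently compared symbolic algorithms for weak games. Their algorithms without an SCC decomposition have quadratic bounds, and their linear one works through the SCCs much as in~\cite{ABFTVW}. These algorithms, like the solver of~\cite{ABFTVW}, handle all weak games. Our argument relies on separation and does not replace them in that generality.

Simulation goes back to Milner~\cite{Milner71}, and Henzinger et al.~\cite{HHK} study its computation by fixed-point refinement. Answering a move by a path is familiar from weak simulation and bisimulation~\cite{Milner89}, and comparing $\omega$-automata through reachability between their loops goes back to Wagner~\cite{Wagner}. Cairo and Rizzi~\cite{CR} relate simulation to reachability games in which each player moves a token on a graph of their own. Iterative squaring is a standard symbolic technique~\cite{BCMDH}. Our proofs do not depend on any result of these works.

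\section{Conclusion}\label{sec:conclusion}

Once both graphs are closed under transitivity, a Separated GR($k$) game is decided by a single greatest fixed point, and a greedy strategy with one counter wins from it. Apart from its independence of finite prefixes, the only feature of $\varphi$ that we used is its monotone dependence on the subformulas $\GF(a)$ and $\GF(g)$. The same proofs and bounds therefore hold for every positive Boolean combination of formulas $\neg\GF(a)$ over the inputs and $\GF(g)$ over the outputs. The bounds count symbolic operations and do not control BDD sizes. We have not compared the algorithm experimentally with the tool of~\cite{ABFTVW}.

\end{document}
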